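\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\OP{\mathscr{P}}
\def\g{\mathfrak g}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\U{\mathsf u}
\def\z{\mathsf z}
\def\AO{\mathcal{AO}}
\def\cZ{\mathcal Z}
\def\cF{\mathcal F}
\def\cR{\mathcal R}
\def\wt{\mathrm{wt}}
\def\tr{\mathrm{tr}}

\begin{document}

\title[The Andrews--Olsson identity and the Durfee rectangle]
{The Andrews--Olsson identity on Young walls and the Durfee rectangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oh extended the Andrews--Olsson identity to the two-colored partitions
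that encode the reduced Young walls of types $A^{(2)}_{2n}$,
$A^{(2)}_{2n-1}$, $B^{(1)}_n$, $D^{(1)}_n$ and $D^{(2)}_{n+1}$, and he
constructed bijections for it by insertion algorithms. We prove the
identity and its bijective form together, by one argument for all five
types. After a change of colors, the bijection is the dissection of an
ordinary partition along a Durfee rectangle. It has a closed form in both
directions, so no insertion algorithm has to be justified. The product
formulae for the principally specialized characters, and the realization of
the level $1$ crystals on pairs of strict partitions, follow.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\OP$ be the set of partitions. We write $\Sigma_\lambda$ for the size of
$\lambda$ and $\lambda^{\tr}$ for its transpose. For a set $\mathcal A$ of
partitions, $\mathcal A[m]$ is the subset of those of size $m$. A partition is
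\emph{strict} if its nonzero parts are distinct. Euler proved that $m$ has as
many strict partitions as partitions into odd parts, and Glaisher \cite{G83}
gave a bijection. In 1991 Andrews and Olsson \cite{AO91} found a theorem of the
same kind in which the gaps between parts are bounded from above.

\medskip
\noindent\textbf{Theorem} (Andrews--Olsson). Let $X\subseteq\{1,\dots,N-1\}$.
The following partitions of $m$ are equinumerous.
\begin{enumerate}
\item Those with parts in $X\cup\{0\}$ modulo $N$, in which only multiples of $N$
repeat, and successive parts (the final $0$ included) differ by at most $N$, and
by less than $N$ if they are multiples of $N$.
\item The strict ones with parts in $X$ modulo $N$.
\end{enumerate}
\medskip

Bessenrodt \cite{B91} proved this by an insertion algorithm. It is closely
related to the bijection of Stockhofe \cite{S82} between flat and regular
partitions, which was taken up by Xiong and Keith \cite{XK19} and extended to
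colored partitions by Konan \cite{Ko20}.

Partitions of the first kind also occur in the theory of crystal bases. Kang
\cite{K03} realized the level $1$ highest weight crystals of the classical
quantum affine algebras by \emph{reduced Young walls}. For types $A^{(2)}_{2n}$,
$A^{(2)}_{2n-1}$, $B^{(1)}_n$, $D^{(1)}_n$ and $D^{(2)}_{n+1}$, Oh \cite{Oh15}
identified these walls with a set $\AO_1$ of two-colored partitions, and defined
a second set $\AO_2$ by conditions on multiplicities only. His main results
\cite[Theorems 3.1 and 4.1]{Oh15} are the identity $|\AO_1[m]|=|\AO_2[m]|$ and an
explicit bijection $\AO_1[m]\to\AO_2[m]$. They show that the reduced Young walls
have generating function $\prod_{i\ge1}(1+t^i)^{\kappa_i}$, where $\kappa_i=1$
apart from the following exceptions.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|l|}\hline
Type & $\Lambda$ & exceptional exponents\\ \hline
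$A^{(2)}_{2n}$ & $\Lambda_0$ & $\kappa_i=0$ for $i\equiv0 \bmod 2n+1$\\
$A^{(2)}_{2n-1}$ & $\Lambda_0,\Lambda_1$ & none\\
$B^{(1)}_n$ & $\Lambda_0,\Lambda_1$ & $\kappa_i=2$ for $i\equiv0\bmod 2n$\\
$B^{(1)}_n$ & $\Lambda_n$ & $\kappa_i=2$ for $i\equiv n\bmod 2n$\\
$D^{(1)}_n$ & $\Lambda_0,\Lambda_1,\Lambda_{n-1},\Lambda_n$ &
 $\kappa_i=2$ for $i\equiv0\bmod n-1$\\
$D^{(2)}_{n+1}$ & $\Lambda_0,\Lambda_n$ & none\\ \hline
\end{tabular}
\end{center}

Oh proves the identity by two reduction algorithms and an induction. He builds
the bijection separately, quoting \cite{B91} for $A^{(2)}_{2n}$ and
\cite{CGJL10} for $D^{(2)}_{n+1}$, and using two recodings and a new insertion
algorithm for the other types. The difficulty in such algorithms is the inverse
map. Columns and hooks are put back one at a time, and one must show that each
has exactly one admissible position. The recent paper \cite{MOZ26} carries out
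this verification for Stockhofe's map with modulus $3$, through a series of
lemmas.

In this paper we remove that step. Record the lengths of all the columns and
hooks as the rows of one partition $\lambda$. We observe that \emph{the hooks are
exactly the rows that meet a Durfee rectangle of $\lambda$}, and that the pieces
of these rows to the right of the rectangle tell where the hooks lie. Hence the
inverse map can be read from $\lambda$ at once. This proves the identity and the
bijection simultaneously, for all types, from the definitions (see Section
\ref{sec:main}). The product formulae and the refinements in \cite{Oh15} are
deduced in Section \ref{sec:cor}.

Several ingredients are older. The base partition $\beta$ and the partition
$\lambda$ of columns and hooks come from \cite{B91,S82}. As an existence
statement, Proposition \ref{prop:durfee} is a case of Konan's theorem at degree
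one \cite{Ko20}; we do not use that theorem. Our change of colors is a variant
of Oh's passage to overpartitions. Sorting insertions by whether they create a
new descent is familiar from Stanley's shuffle theorem; see \cite{JZ22}, where
shuffles are encoded by pairs of partitions. What we offer as new is the proof by
the Durfee dissection, together with the uniform reduction of all types to it. A
reader who wants the numerical identity without a bijection will find Oh's
counting argument, reduced to a few lines, in Remark \ref{rem:count}.

\section{Two-colored partitions and Young walls}\label{sec:walls}

\subsection{Two-colored partitions}
Put $\N=\Z_{>0}$. To each type $\g_n$ and level $1$ weight $\Lambda$ we attach
integers $\U$ and $\z$ and a set $B\subseteq\z\N$. In every case $\U=\z$ or
$\U=2\z$.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|c|}\hline
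\g_n&\Lambda&\U&\z&B\\ \hline
A^{(2)}_{2n}&\Lambda_0&2n+1&2n+1&\emptyset\\
A^{(2)}_{2n-1}&\Lambda_0,\Lambda_1&2n-1&2n-1&\U\N\\
B^{(1)}_n&\Lambda_0,\Lambda_1&2n&n&\U\N\\
B^{(1)}_n&\Lambda_n&2n&n&\z\N\setminus\U\N\\
D^{(1)}_n&\Lambda_0,\Lambda_1,\Lambda_{n-1},\Lambda_n&2n-2&n-1&\z\N\\
D^{(2)}_{n+1}&\Lambda_0,\Lambda_n&2n+2&n+1&\emptyset\\ \hline
\end{array}
\end{equation}

A \emph{part} $x$ is either a \emph{plain} integer $b\ge0$ or an \emph{overlined}
integer $\overline b$ with $b\in B$. Its \emph{value} is $|x|=b$. Its
\emph{color} $c(x)$ is $0$ if it is plain and $1$ if it is overlined.
Divisibility and congruences refer to values, and adding a multiple of $\U$ to a
part keeps its color. We consider sequences $Y=(y_1,y_2,\dots)$ of parts which
are eventually $0$, and put $\Sigma_Y=\sum_i|y_i|$.

\begin{definition}\label{def:sets}\hfill
\begin{enumerate}
\item $\cZ$ is the set of $Y$ such that, for every $i$, either
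$|y_i|>|y_{i+1}|$, or $y_i=y_{i+1}$ and $\z$ divides $y_i$.
\item $\AO_1$ is the set of $Y\in\cZ$ such that $|y_i|-|y_{i+1}|\le\U$ for every
$i$, with strict inequality if $\z$ divides $y_i$ and $c(y_i)=c(y_{i+1})$.
\item $\cR$ is the set of $Y\in\cZ$ in which each positive multiple of $\U$ occurs
at most once, and only overlined.
\item $\AO_2=\cR$, except in type $D^{(2)}_{n+1}$, where $\AO_2$ is the set of all
strict partitions.
\end{enumerate}
\end{definition}

\begin{remark}
These are the sets of \cite[Section 2.2]{Oh15}, where $\z$ is called $\z_3$. We
have corrected three slips in the arXiv text, so that the sets agree with the
walls and the product formulae given there. For $(B^{(1)}_n,\Lambda_n)$ the
overlined parts are the odd multiples of $n$. For the other weights of
$B^{(1)}_n$, the parts that may repeat in $\AO_2$ are the odd multiples of $n$.
For $D^{(1)}_n$, an overlined multiple of $\U$ may not repeat in $\AO_2$.
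\end{remark}

\subsection{Young walls}
This subsection is needed only to interpret the results. A column of a Young wall
\cite{K03} is a stack of unit cubes which follows a periodic pattern. Below, $i$
is a cube made of one $i$-block, $\frac ii$ is a cube split into lower and upper
$i$-blocks, and $[i|j]$ is a cube split into back and front blocks, whose labels
$i,j$ change places from each column to the next. The periods are
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{ll}
A^{(2)}_{2n}: & \tfrac00,1,\dots,n,\dots,1,\\
A^{(2)}_{2n-1}: & [0|1],2,\dots,n,\dots,2,\\
B^{(1)}_n: & [0|1],2,\dots,n-1,\tfrac nn,n-1,\dots,2,\\
D^{(1)}_n: & [0|1],2,\dots,n-2,[n-1|n],n-2,\dots,2,\\
D^{(2)}_{n+1}: & \tfrac00,1,\dots,n-1,\tfrac nn,n-1,\dots,1.
\end{array}
\]
Each period has $\U$ blocks. For $\Lambda=\Lambda_j$ the columns start at the
split cube containing the label $j$, and the lower or back halves of these bottom
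cubes form the ground-state wall. A \emph{Young wall} is obtained by adding
finitely many blocks, cube by cube, so that the shape of each column is contained
in that of its right neighbor. It is \emph{proper} if no two columns ending in a
complete cube have equal height. A proper wall is \emph{reduced} if removing one
period from the top of a column never leaves a proper wall. If $Y$ has $k_i$
added $i$-blocks, its weight is $\wt(Y)=\Lambda-\sum_ik_i\alpha_i$.

Encode the columns, from right to left, by their numbers of added blocks, with an
overline when the column ends in a lone front block. By the list of periods, a
column with $k>0$ added blocks ends in half a cube exactly when $\z\mid k$, and
in a back or front half exactly when $k\in B$. So the proper walls are encoded by
$\cZ$. Removing a period subtracts $\U$ and keeps the color. It leaves a proper
wall exactly when the inequality in Definition \ref{def:sets}(2) fails at that
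column. So the reduced walls are encoded by $\AO_1$.

\begin{theorem}[\cite{K03}]\label{thm:kang}
The reduced Young walls, with the weight function $\wt$, form a crystal
isomorphic to the crystal $B(\Lambda)$ of the irreducible highest weight
$U_q(\g_n)$-module $V(\Lambda)$.
\end{theorem}

Thus $\sum_m|\AO_1[m]|\,t^m$ is the principally specialized character of
$V(\Lambda)$, obtained by setting $e(\Lambda)=1$ and $e(-\alpha_i)=t$.

\section{The Andrews--Olsson identity and its bijection}\label{sec:main}

This section contains the whole proof of the main theorem.

\begin{theorem}\label{thm:main}
For each row of \eqref{eq:table} there is an explicit size-preserving bijection
\[
\Theta:\AO_1\longrightarrow\AO_2 .
\]
It preserves the sequence of residues modulo $\U$ of the parts not divisible by
$\z$. In particular, $|\AO_1[m]|=|\AO_2[m]|$ for all $m\ge0$.
\end{theorem}

\subsection{The change of colors}
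Every part is uniquely $a+k\U$, where $k\ge0$ and $a$ is a plain part of value
less than $\U$ or an overlined part of value at most $\U$. We call $a$ its
\emph{letter} and $k$ its \emph{level}. A part is \emph{null} if its letter is
$0$, and \emph{regular} otherwise. The \emph{word} of $Y$ is the sequence of the
letters of its regular parts. For letters $a,b$ put
\[
h(a,b)=\begin{cases}
0&\text{if $|a|>|b|$, or if $a=b\ne\overline{\U}$ and $\z$ divides $a$},\\
1&\text{otherwise.}
\end{cases}
\]
In particular,
\begin{equation}\label{eq:ground}
h(a,0)=0\quad\text{for all }a,\qquad h(0,b)=1\quad\text{for all }b\neq0 .
\end{equation}
Nonzero letters have values between $1$ and $\U$. Hence $\cR$ consists of the
sequences of regular parts $a_1+k_1\U,\dots,a_\ell+k_\ell\U$, followed by zeros,
such that
\begin{equation}\label{eq:regular}
k_i-k_{i+1}\ge h(a_i,a_{i+1})\qquad(1\le i<\ell).
\end{equation}
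Following \cite{Ko20}, call a sequence of parts $y_i=a_i+k_i\U$, null parts now
being allowed, \emph{flat} if it is eventually $0$ and
\begin{equation}\label{eq:flat}
k_i-k_{i+1}=h(a_i,a_{i+1})\qquad(i\ge1).
\end{equation}
Let $\cF$ be the set of flat sequences.

If $\U\in B$, define $Y^*$ by giving each $y_i$ whose value is a positive multiple
of $\U$ the new color $c(y_i)+c(y_{i+1})\bmod2$, computed from the colors in $Y$.
If $\U\notin B$, put $Y^*=Y$.

\begin{proposition}\label{prop:color}
The map $Y\mapsto Y^*$ is a bijection $\AO_1\to\cF$.
\end{proposition}

\begin{proof}
The old colors can be recovered from the last part backwards, so the map permutes
the sequences with given values. Both sets are defined by a condition on each
adjacent pair $x,y$. Let $a,b$ be their letters and $g=|x|-|y|$. Condition
\eqref{eq:flat} reads $g=|a|-|b|+\U\,h(a,b)$.

If $x\not\equiv y\bmod\U$, both conditions say $0<g<\U$. Let $x\equiv y\bmod\U$.
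Then $\AO_1$ requires $g=0$ if $\z$ divides $x$ and $c(x)=c(y)$, and $g=\U$
otherwise. If $\U$ does not divide $x$, then $|a|=|b|$, the set $\cF$ requires the
same, and neither part is recolored. If $\U$ divides $x$, the four cases
$a,b\in\{0,\overline{\U}\}$ show that $\cF$ requires $g=0$ if $x$ is plain and
$g=\U$ if $x$ is overlined. The two rules correspond, because $x$ is plain in
$Y^*$ exactly when $c(x)=c(y)$ in $Y$.
\end{proof}

\subsection{The Durfee rectangle}

\begin{proposition}\label{prop:durfee}
There is an explicit bijection $\Phi:\cF\to\cR$ preserving the size and the word.
\end{proposition}

\begin{proof}
Fix a word $(a_1,\dots,a_\ell)$. The empty word belongs only to the empty
partition, so let $\ell\ge1$. Put
\[
D=\{1\}\cup\{\,2\le i\le\ell \mid h(a_{i-1},a_i)=1\,\},\qquad s=|D|,
\]
and let $p_1<\dots<p_{\ell-s}$ be the other elements of $\{1,\dots,\ell\}$. Define
the \emph{base partition} $\beta$ by
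\[
\beta_i=a_i+\U\cdot\#\{j\in D\mid j>i\}\qquad(1\le i\le\ell).
\]
Its last level is $0$, and it has equality throughout \eqref{eq:regular}. So the
elements of $\cR$ with our word are the sequences $\beta+\U\lambda^{\tr}$, where
$\lambda\in\OP$ and $\lambda_1\le\ell$. We now match the flat sequences with the
same partitions $\lambda$.

A flat sequence $Y$ with our word is determined by its letters
\[
0^{m_1}a_1\,0^{m_2}a_2\cdots0^{m_\ell}a_\ell\,0\,0\cdots,
\]
and the numbers $m_1,\dots,m_\ell\ge0$ are arbitrary. Put
\[
J=\{j\notin D\mid m_j>0\},\quad r=|J|,\quad E=D\sqcup J,\quad
e_i=\#\{j\in E\mid j\ge i\}.
\]
Read $Y$ from right to left. By \eqref{eq:ground}, $a_\ell$ has level $0$, and
from $a_i$ to $a_{i-1}$ the level rises by $1$ if $i\in E$ and by $0$ otherwise.
The $m_i$ null parts just before $a_i$ lie one level above it. Hence these null
parts equal $e_i\U$, and the $i$th regular part is
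\begin{equation}\label{eq:x}
x_i=a_i+e_{i+1}\U=\beta_i+\U\cdot\#\{j\in J\mid j>i\}.
\end{equation}

Form a partition $\lambda=\lambda(Y)$ as follows. \emph{Take $m_i$ rows of length
$e_i$ for each $i$. Then, for each $j\in J$, lengthen one of the rows of length
$e_j$ by $j-1$ cells.} The lengthened rows are called \emph{hooks}, and the others
\emph{columns}. By \eqref{eq:x},
\begin{equation}\label{eq:size}
\Sigma_Y=\Sigma_\beta+\U\sum_{j\in J}(j-1)+\U\sum_im_ie_i
=\Sigma_\beta+\U\,\Sigma_\lambda .
\end{equation}

Fix $J$ and let $Y$ vary. The map $i\mapsto e_i$ is a bijection from $E$ to
$\{1,\dots,s+r\}$. The number of columns of length $e_i$ is $m_i$ for $i\in D$ and
$m_i-1$ for $i\in J$, and these are arbitrary nonnegative integers. So the columns
run once through all partitions with parts at most $s+r$.

The hooks depend only on $J$. Write $J=\{p_{\mu_1},\dots,p_{\mu_r}\}$ with
$\ell-s\ge\mu_1>\dots>\mu_r\ge1$. The hook of $j=p_{\mu_k}$ has length $e_j+j-1$,
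which is the number of indices that lie in $E$ or are less than $j$. These indices
are the elements of $D$, the elements $p_1,\dots,p_{\mu_k-1}$, and the elements
$p_{\mu_1},\dots,p_{\mu_k}$. So this hook has length
\begin{equation}\label{eq:hook}
\lambda_k=s+\mu_k+k-1 .
\end{equation}
As $J$ runs through the sets of size $r$, the hooks therefore run once through all
sequences $\ell\ge\lambda_1\ge\dots\ge\lambda_r\ge s+r$.

Thus $Y\mapsto\lambda(Y)$ is a bijection from the sequences with $|J|=r$ to the
partitions with $\lambda_1\le\ell$ and
\begin{equation}\label{eq:durfee}
\lambda_r\ge s+r\ge\lambda_{r+1}\qquad(\lambda_0=\infty).
\end{equation}
Every partition satisfies \eqref{eq:durfee} for exactly one $r\ge0$, the largest
one with $\lambda_r\ge s+r$. In other words, $r\times(s+r)$ is its Durfee
rectangle. Hence $\Phi(Y)=\beta+\U\,\lambda(Y)^{\tr}$ is a bijection onto the
elements of $\cR$ with our word, and it preserves size by \eqref{eq:size}.
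\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Outside type $D^{(2)}_{n+1}$, put $\Theta(Y)=\Phi(Y^*)$. In type $D^{(2)}_{n+1}$,
the set $\cR$ consists of the ordinary partitions with no positive multiple of
$2\z$ in which only odd multiples of $\z$ repeat. Apply \emph{Glaisher's map} $G$:
if an odd multiple $b$ of $\z$ occurs $2^{k_1}+2^{k_2}+\cdots$ times, with distinct
exponents, replace its copies by the parts $2^{k_1}b,2^{k_2}b,\dots$. Every
positive multiple of $\z$ is uniquely of the form $2^kb$, so $G$ is a bijection
onto the strict partitions. Put $\Theta(Y)=G(\Phi(Y^*))$.

The parts not divisible by $\z$ are plain and regular. They are untouched by the
change of colors and by $G$, and $\Phi$ preserves their letters in order.
\end{proof}

\begin{remark}\label{rem:closed}
Both directions have closed forms.
\begin{enumerate}
\item To compute $\Phi(Y)$, delete the null parts. Each deleted part $k\U$ adds
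$\U$ to $k$ consecutive regular parts. These are $x_1,\dots,x_k$, except that for
each $j\in J$ one of the null parts just before $x_j$ uses
$x_j,\dots,x_{j+k-1}$ instead. Indeed, by \eqref{eq:x}, the first $j-1$ cells of
the hooks merely turn $\beta$ back into $(x_1,\dots,x_\ell)$.
\item To invert $\Phi$, write the given element of $\cR$ as
$\beta+\U\lambda^{\tr}$. By \eqref{eq:hook}, the positive numbers among
$\lambda_k-k+1-s$ are $\mu_1,\dots,\mu_r$, and they give $J$. For $i\in E$, the
number $m_i$ is the multiplicity of $e_i$ in $(\lambda_{r+1},\lambda_{r+2},\dots)$,
plus $1$ if $i\in J$. The other $m_i$ are $0$.
\end{enumerate}
\end{remark}

\begin{example}
In type $A^{(2)}_7$ we have $\U=\z=7$. We take a wall of size $194$ from
\cite{Oh15}:
\[
Y=(33,31,\overline{28},\overline{28},21,21,15,9,7,1),\qquad
Y^*=(33,31,28,\overline{28},21,21,15,9,7,1).
\]
The word of $Y^*$ is $(5,3,\overline7,1,2,1)$. So $D=\{1,3,5\}$,
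$(p_1,p_2,p_3)=(2,4,6)$ and $\beta=(19,17,\overline{14},8,2,1)$. We have
$(m_1,\dots,m_6)=(0,0,1,2,0,1)$ and $J=\{4,6\}$. The null parts $28,21,21,7$ give
rows $4,3,3,1$. Lengthening one $3$ by $3$ cells and the $1$ by $5$ cells gives
$\lambda=(6,6,4,3)$, whose Durfee rectangle is $2\times5$:
\[
\setlength{\arraycolsep}{1pt}
\begin{array}{cccccc}
\blacksquare&\blacksquare&\blacksquare&\blacksquare&\blacksquare&\square\\
\blacksquare&\blacksquare&\blacksquare&\blacksquare&\blacksquare&\square\\
\square&\square&\square&\square\\
\square&\square&\square
\end{array}
\qquad
\Theta(Y)=\beta+7\cdot(4,4,4,3,2,2)=(47,45,\overline{42},29,16,15).
\]
Conversely, the numbers $\lambda_k-k-2$ are $3,2,-1,\dots$, which gives back
$J=\{p_3,p_2\}$.
\end{example}

\section{Generating functions and crystal structures}\label{sec:cor}

\begin{corollary}\label{cor:pairs}
There is an explicit size-preserving bijection from $\AO_1$ to the set of pairs
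$(\sigma,\tau)$ of strict partitions such that the parts of $\tau$ lie in $B$ and,
if $\U=\z$, no part of $\sigma$ lies in $\U\N$. Hence, for $i=1,2$,
\[
\sum_{m\ge0}|\AO_i[m]|\,t^m=\prod_{b\in B}(1+t^b)\cdot
\begin{cases}
\prod_{k\ge1}(1+t^k)&\text{if }\U=2\z,\\[2pt]
\prod_{k\ge1,\ \U\nmid k}(1+t^k)&\text{if }\U=\z.
\end{cases}
\]
These are the products listed in the introduction.
\end{corollary}

\begin{proof}
Start from $\Phi(Y^*)\in\cR$. For each $b$ such that $\overline b$ occurs, move one
copy to $\tau$ and erase the overlines of the other copies. This is reversible,
since equal values in an element of $\cR$ have equal colors. What remains is an
arbitrary ordinary partition with no part in $\U\N$ in which only multiples of $\z$
repeat. If $\U=\z$, call it $\sigma$. If $\U=2\z$, let $\sigma$ be its image under
$G$.
\end{proof}

To obtain the pairs in the form used in \cite{Oh15}, merge $\sigma$ and $\tau$ in
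type $A^{(2)}_{2n-1}$. In types $B^{(1)}_n$ and $D^{(1)}_n$, divide $\tau$ by the
least element of $B$, after moving the multiples of $\U$ from $\sigma$ to $\tau$
in the case $(B^{(1)}_n,\Lambda_n)$.

\begin{corollary}\label{cor:X}
For $X\subseteq\{1,\dots,\z-1\}$, let $\AO_i^X$ be the set of elements of $\AO_i$
whose parts all lie in $X\cup\{0\}$ modulo $\z$. Then $\Theta$ restricts to a
bijection $\AO_1^X[m]\to\AO_2^X[m]$ for every $m$.
\end{corollary}

\begin{proof}
Membership depends only on the residues that $\Theta$ preserves.
\end{proof}

Section \ref{sec:main} applies equally to $\U=\z=N$ and $B=\emptyset$ for any $N$.
Corollary \ref{cor:X} is then the original theorem of Andrews and Olsson.

\begin{corollary}\label{cor:weight}
In types $A^{(2)}_{2n}$ and $D^{(2)}_{n+1}$, regard the elements of
$\AO_2\subseteq\cZ$ as proper Young walls. Then $\Theta$ preserves weights, and so
$\operatorname{ch}V(\Lambda)=\sum_{Y\in\AO_2}e(\wt(Y))$.
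\end{corollary}

\begin{proof}
In these types all columns have the same pattern, and the simple roots attached to
the blocks numbered $j\z+1,\dots,(j+1)\z$ add up to the null root $\delta$ for
every $j\ge0$. So a column with $k$ blocks contributes $\lfloor k/\z\rfloor\delta$
to $\Lambda-\wt(Y)$, plus a term that depends only on $k$ modulo $\U$ and vanishes
when $\z\mid k$. Hence $\wt(Y)$ is determined by the size of $Y$ and the residues
that $\Theta$ preserves. Now apply Theorem \ref{thm:kang}.
\end{proof}

\begin{remark}
In every type, the Kashiwara operators and the weight function can be carried along
the bijections of Theorem \ref{thm:main} and Corollary \ref{cor:pairs}. This
realizes $B(\Lambda)$ on $\AO_2$ and on the pairs $(\sigma,\tau)$. In the two types
of Corollary \ref{cor:weight}, the weight carried to $\AO_2$ is the natural one.
\end{remark}

\begin{remark}\label{rem:count}
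If no bijection is wanted, one may cancel a factor $\OP$. The idea is that of
\cite[Section 3]{Oh15}, but the algorithms and the induction used there are not
needed. Fix the colors and the residues modulo $\U$ of two adjacent parts. The gaps
allowed between them in $\cZ$ are $g,g+\U,g+2\U,\dots$, where $g$ is the only gap
allowed in $\AO_1$. So $(Y,\lambda)\mapsto Y+\U\lambda$ is a bijection
$\AO_1\times\OP\to\cZ$. On the other hand, the generating functions of $\cZ$ and
$\cR$ are products with one factor for each value $k$, and the factors differ only
when $\U\mid k$. There they are $1/(1-t^k)$ and $1$ if $k\notin B$, and
$(1+t^k)/(1-t^k)$ and $1+t^k$ if $k\in B$. Thus the generating functions of $\AO_1$
and of $\cR$ both equal that of $\cZ$ multiplied by $\prod_{j\ge1}(1-t^{j\U})$.
\end{remark}

\end{document}
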